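\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ct}{\tilde{C}^{\infty}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Comparison of L\'evy operators]{On comparison of L\'evy operators and the Cauchy problem in spaces of generalized smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35R09, 35B65, 42B25, 60G51}
\keywords{maximal regularity, non-local operators, L\'evy processes}

\begin{abstract}
A short proof is given of the theorem of Mikulevi\v{c}ius and Phonsom on $L_p$-solvability of the parabolic Cauchy problem with a scalable L\'evy measure. The estimates are derived from one comparison inequality for L\'evy operators, in which only the size of the symbols matters. No probability density is estimated, no H\"ormander condition is checked, and several assumptions of the original theorem are removed.
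\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\sigma\in(0,2)$. A L\'evy measure $\nu$ on $\R^d\setminus\{0\}$ belongs to $\mathfrak{A}^\sigma$ if its order $\inf\{\alpha:\int_{|y|\le1}|y|^\alpha d\nu<\infty\}$ equals $\sigma$ and
\[
\int_{|y|>1}|y|\,d\nu<\infty\ \text{ when }\sigma>1,\qquad
\int_{R<|y|\le R'}y\,d\nu=0,\ 0<R<R'<\infty,\ \text{ when }\sigma=1.
\]
Let $\chi_\sigma(y)$ be $0$, $1_{\{|y|\le 1\}}$ or $1$ according as $\sigma<1$, $\sigma=1$ or $\sigma>1$. To $\nu\in\mathfrak{A}^\sigma$ correspond an operator and its symbol,
\begin{align*}
L^\nu v(x)&=\int\left[v(x+y)-v(x)-\chi_\sigma(y)\,y\cdot\nabla v(x)\right]\nu(dy),\\
\psi^\nu(\xi)&=\int\left[e^{i2\pi\xi\cdot y}-1-i2\pi\chi_\sigma(y)\,\xi\cdot y\right]\nu(dy).
\end{align*}
Our subject is the problem
\begin{equation}\label{cp}
\partial_tu=L^\nu u-\lambda u+f\ \text{ in }E=[0,T]\times\R^d,\qquad u(0,\cdot)=g,
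\end{equation}
where $\lambda\ge0$. Mikulevi\v{c}ius and Phonsom \cite[Theorem 1]{mp2} solved it in the potential spaces $H_p^{\mu;s}$ defined by a second measure $\mu\in\mathfrak{A}^\sigma$ that scales like $\nu$, and showed that
\begin{equation}\label{est}
|L^\mu u|_{H_p^{\mu;s}(E)}\le C\left[|f|_{H_p^{\mu;s}(E)}+|g|_{B_{pp}^{\mu,N;s+1-1/p}(\R^d)}\right].
\end{equation}
The symbols are too rough for the usual multiplier theorems. The proof in \cite{mp2}, which builds on \cite{mp1}, estimates moments and derivatives of the transition densities, verifies H\"ormander's condition in space and in space-time, describes $H_p^{\mu;s}$ by square functions, and treats the initial value separately for $p\le2$ and $p>2$.

We replace these steps by one inequality, Proposition \ref{pro}. Let $\Psi_1,\Psi_2$ be characteristic exponents of L\'evy processes, possibly killed. If on each dyadic annulus the supremum of $|\Psi_1|$ is at most a fixed multiple of the (positive) infimum of $|\Psi_2|$, then
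\[
|\Psi_1(D)v|_{L_p}\le C|\Psi_2(D)v|_{L_p},\qquad 1<p<\infty .
\]
Since $\partial_t-L^\nu+\lambda$ comes from a L\'evy process in space-time, this contains (\ref{est}) for $g=0$. It also gives the continuity of $L^\nu$ and the two Bernstein inequalities needed for $g$. The idea of the proof is that $b/(b+\Psi)$ and $\Psi/(b+\Psi)$ are multipliers on every $L_q$, uniformly in $b>0$, because the first is the Fourier transform of a subprobability measure. On an annulus where $|\Psi|$ is much larger, or much smaller, than $b$, one of the two is small on $L_2$. By interpolation it is small on $L_p$, and so it can be absorbed. From harmonic analysis we take only the classical Littlewood--Paley, Fefferman--Stein and Riesz--Thorin inequalities. None of them involves a L\'evy measure.

For measures lying between two stable ones, the estimate goes back to Zhang \cite{zh}. Processes with non-stationary increments were considered in \cite{kkk} for $g=0$, and in \cite{ck} for $f=0$, where $L_1$-bounds of frequency localized kernels are used. O-regularly varying measures were studied in \cite{mp3}. Dong and Ryu \cite{dr} treat $g=0$ and very singular measures with power scaling by a level set argument. Their measures may depend on time, which ours do not.

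The ingredients of our argument have precedents. Lemma \ref{res} is known: it follows from the vector-valued maximal ergodic inequality (see \cite{xu}). We prove it by Calder\'on's transference \cite{ca}; for random shifts in parabolic estimates see also \cite{kp}. Interpolation between a maximal inequality and an $L_2$-bound is the method of Duoandikoetxea and Rubio de Francia \cite{drf}, and of Weis's approach \cite{we} to Lamberton's theorem \cite{la}. That theorem, which we do not use, bounds $L^\nu u$ by $f$ but does not compare $L^\nu$ with $L^\mu$. Fackler \cite{fa} extrapolates regularity of semigroups by making an operator norm small through interpolation. The extension in Lemma \ref{ext} is the usual one from trace theory. We have not found Proposition \ref{pro} in the literature.

Section 2 contains the definitions, the theorem and an example. The comparison inequality is established in Section 3 and applied to (\ref{cp}) in Section 4. The three classical inequalities are stated in the Appendix.

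\section{Notation, function spaces and main result}

\subsection{Notation}

Functions may be complex-valued, and $|\cdot|_p$ is the norm of $L_p(\R^n)$. For a sequence of functions $F=(F_j)$ we set $\|F\|_p=|(\sum_j|F_j|^2)^{1/2}|_p$, the norm of $L_p(l_2)$. We write $\hat v(\zeta)=\int e^{-i2\pi\zeta\cdot z}v(z)dz$, and $m(D)v$ has Fourier transform $m\hat v$. The class $\Ct(\R^n)$ consists of the smooth functions that lie in $L_1\cap L_\infty$ together with all their derivatives.

We call $\Psi:\R^n\to\mathbf{C}$ an \emph{exponent} if
\[
e^{-t\Psi(\zeta)}=e^{-ct}\,\E e^{i2\pi\zeta\cdot X_t},\qquad t\ge0,\ \zeta\in\R^n,
\]
for some $c\ge0$ and some L\'evy process $X$ in $\R^n$. Then $\re\Psi\ge0$, and for $b>0$
\begin{equation}\label{resolvent}
\frac{b}{b+\Psi}(D)v(z)=\E\int_0^\infty be^{-(b+c)r}v(z+X_r)\,dr
\end{equation}
is convolution with a subprobability measure. Positive constants, $-\psi^\nu$, $-\re\psi^\nu$ and $1-\re\psi^\nu$ are exponents; the process of $-\psi^\nu$ is denoted by $Z^\nu$. We use two standard facts (see \cite[Chapter 3]{ja}). By the L\'evy--Khintchine formula, $|\Psi(D)v|_q\le C_\Psi\sum_{|\gamma|\le2}|D^\gamma v|_q$ for $1\le q\le\infty$, so $\Psi(D)$ preserves $\Ct(\R^n)$. By subordination, if $\Psi$ is a real exponent, so is $\Psi^\theta$ for $0<\theta\le1$.

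\subsection{Function spaces}

As in \cite{mp2}, a \emph{scaling function} is a continuous $\kappa:(0,\infty)\to(0,\infty)$, with $\kappa(0+)=0$ and $\kappa(\infty)=\infty$, such that
\begin{equation}\label{scal}
\kappa(\varepsilon r)\le l(\varepsilon)\kappa(r),\qquad \varepsilon,r>0,
\end{equation}
where the \emph{scaling factor} $l$ is continuous and nondecreasing and $l(0+)=0$. We fix an integer $N>1$ with $l(1/N)<1$, and a nonnegative $\phi\in C_0^\infty(\R^d)$ supported in $\{1/N\le|\xi|\le N\}$ with $\sum_{j\in\mathbf{Z}}\phi(N^{-j}\xi)=1$ for $\xi\ne0$. Define $\varphi_j\in\mathcal{S}(\R^d)$ by
\[
\hat\varphi_j=\phi(N^{-j}\cdot),\quad j\ge1,\qquad \hat\varphi_0=1-\sum_{j\ge1}\hat\varphi_j .
\]
Given $\mu\in\mathfrak{A}^\sigma$, put
\[
h=1-\re\psi^\mu,\qquad J^s=h^s(D),\quad s\in\R .
\]
For $1<p<\infty$, the spaces $H_p^s=H_p^{\mu;s}(\R^d)$ and $B_{pp}^s=B_{pp}^{\mu,N;s}(\R^d)$ are the completions of $\mathcal{S}(\R^d)$ under
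\[
|v|_{H_p^s}=|J^sv|_p,\qquad |v|_{B_{pp}^s}=\Big(\sum_{j\ge0}|J^s\varphi_j*v|_p^p\Big)^{1/p},
\]
and $H_p^s(E)=L_p([0,T];H_p^s)$.

\begin{remark}\label{iso}
Each $J^s$ is a product of factors $J^{-1}$ and $J^\theta$, $0<\theta\le1$. Hence $J^s$ is a bijection of $\Ct(\R^d)$, and $|J^sv|_p$ is dominated by a classical Sobolev norm of $v$. So is $|v|_{B_{pp}^s}$, because $\int\varphi_j=0$ gives $|\varphi_j*v|_p\le CN^{-j}|\nabla v|_p$ for $j\ge1$. Thus $\Ct(\R^d)$ is a dense subspace of all these spaces, and $J^s$ extends to an isometry of $H_p^{r+s}$ onto $H_p^r$ and of $B_{pp}^{r+s}$ onto $B_{pp}^r$. Also $H_p^1\subseteq H_p^0=L_p$, with $|v|_p\le|Jv|_p$ by (\ref{resolvent}).
\end{remark}

\subsection{Main result}

For $\eta\in\mathfrak{A}^\sigma$ and $R>0$ let $\tilde\eta_R(\Gamma)=\kappa(R)\eta(R\Gamma)$. The assumptions on $\eta$ are as follows.

\medskip
\textbf{D}$_0(\kappa,l)$. \emph{For some $c_1>0$, all $R>0$ and all unit vectors $w$,}
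\[
\int_{|y|\le1}|w\cdot y|^2\,\tilde\eta_R(dy)\ge c_1 .
\]

\textbf{B}$(\kappa,l)$. \emph{For some $N_0,\alpha_1,\alpha_2$ and all $R>0$,}
\[
\int_{|y|\le1}|y|^{\alpha_1}\tilde\eta_R(dy)+\int_{|y|>1}|y|^{\alpha_2}\tilde\eta_R(dy)\le N_0 .
\]
\emph{Here $(\alpha_1,\alpha_2)$ lies in $(0,1]^2$, $(1,2]\times[0,1)$ or $(1,2]^2$ according as $\sigma<1$, $\sigma=1$ or $\sigma>1$.}

\medskip
By a solution of (\ref{cp}) we mean $u\in H_p^{s+1}(E)$ with a version satisfying
\begin{equation}\label{sol}
u(t)=g+\int_0^t\left[L^\nu u(r)-\lambda u(r)+f(r)\right]dr\ \text{ in }H_p^s,\qquad 0\le t\le T.
\end{equation}

\begin{theorem}\label{main}
Let $p\in(1,\infty)$, $s\in\R$, $\lambda\ge0$, and let $\nu,\mu\in\mathfrak{A}^\sigma$ both satisfy \textbf{D}$_0(\kappa,l)$ and \textbf{B}$(\kappa,l)$. Then $L^\nu,L^\mu:H_p^{s+1}\to H_p^s$ are bounded, and $B_{pp}^{s+1-1/p}\subseteq H_p^s$. Problem (\ref{cp}) has exactly one solution $u\in H_p^{s+1}(E)$ for any $f\in H_p^s(E)$ and $g\in B_{pp}^{s+1-1/p}$, and
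\begin{align}
|L^\mu u|_{H_p^s(E)}&\le C\left[|f|_{H_p^s(E)}+|g|_{B_{pp}^{s+1-1/p}}\right],\label{e1}\\
|u|_{H_p^s(E)}&\le\rho_\lambda|f|_{H_p^s(E)}+\rho_\lambda^{1/p}|g|_{H_p^s},\qquad \rho_\lambda=\lambda^{-1}\wedge T.\label{e2}
\end{align}
With $N,\phi$ fixed as above, $C=C(d,p,\kappa,l,N_0,c_1)$.
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{mp2}, where $\nu$ is called $\pi$. Assumption \textbf{D}$(\kappa,l)$ of that paper asks that all $\tilde\eta_R$ dominate one measure $\mu^0$ on the unit ball, with $\int|w\cdot y|^2\mu^0(dy)\ge c_1$ for $|w|=1$ and some further properties. It therefore implies \textbf{D}$_0(\kappa,l)$. The further properties of $\mu^0$ are not needed here, nor are the integrability conditions imposed in \cite{mp2} on $l$ and its inverse.
\end{remark}

\subsection{Example}

The following measure is taken from \cite{dr}. With $e_1,\dots,e_d$ the standard basis, let
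\[
\nu=\sum_{i=1}^d\sum_{k\in\mathbf{Z}}2^{-k\sigma}\left(\delta_{2^ke_i}+\delta_{-2^ke_i}\right),\qquad \kappa(r)=l(r)=r^\sigma .
\]
Summing geometric series gives \textbf{D}$_0(\kappa,l)$ with $c_1=1/2$, and \textbf{B}$(\kappa,l)$ with any admissible $\alpha_2<\sigma<\alpha_1$. So Theorem \ref{main} applies with $\mu(dy)=|y|^{-d-\sigma}dy$. Assumption \textbf{D}$(\kappa,l)$ of \cite{mp2} fails, since $\tilde\nu_1$ and $\tilde\nu_3$ are mutually singular.

\section{L\'evy operators, comparison of norms}

In this section either $n=d$ and $\zeta=\xi$, or $n=d+1$ and $\zeta=(\tau,\xi)$ is dual to $(t,x)$. In both cases
\[
\Omega_j=\{\zeta\in\R^n:2^{j-2}\le|\xi|\le2^{j+2}\},\qquad j\in\mathbf{Z}.
\]

\begin{proposition}\label{pro}
Let $\Psi_1,\Psi_2$ be exponents on $\R^n$, $v\in\Ct(\R^n)$, $p\in(1,\infty)$ and $K\ge1$. Suppose that whenever $\Omega_j$ meets $\supp\hat v$, there is a number $b_j>0$ with
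\begin{equation}\label{hyp}
|\Psi_1|\le Kb_j\quad\text{and}\quad b_j\le K|\Psi_2|\qquad\text{on }\Omega_j .
\end{equation}
Then $|\Psi_1(D)v|_p\le C|\Psi_2(D)v|_p$ with $C=C(d,p,K)$.
\end{proposition}

\subsection{Auxiliary result}

\begin{lemma}\label{res}
Let $\Psi$ be an exponent, $q\in(1,\infty)$, and let $b_j>0$ be arbitrary. Then
\[
\Big\|\Big(\frac{b_j}{b_j+\Psi}(D)F_j\Big)\Big\|_q\le C(q)\|F\|_q,\qquad F\in L_q(l_2).
\]
\end{lemma}

\begin{proof}
By (\ref{resolvent}) we may assume that $c=0$ and that the $F_j$ are nonnegative Borel functions. By monotone convergence it suffices to bound
\[
G_j(z)=\E\int_0^Ab_je^{-b_jr}F_j(z+X_r)\,dr
\]
uniformly in $A>0$. Fix $t\in[0,A]$. In this formula $X_r$ may be replaced by $X_{t+r}-X_t$, which has the same law. Jensen's inequality and the substitution $z\mapsto z+X_t$ then give
\[
\|G\|_q^q\le\E\int\Big(\sum_j\Big|\int_0^Ab_je^{-b_jr}F_j(z+X_{t+r})\,dr\Big|^2\Big)^{q/2}dz .
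\]
The kernel $b_je^{-b_jr}$, $r>0$, is an average of the kernels $\rho^{-1}1_{(0,\rho)}(r)$. So the inner integral is at most the one-dimensional maximal function of $r\mapsto F_j(z+X_r)1_{[0,2A]}(r)$ at the point $t$. Average over $t\in[0,A]$ and apply (\ref{FS}) on the line, for each $z$ and each path:
\[
\|G\|_q^q\le\frac{C}{A}\,\E\int\!\!\int_0^{2A}\Big(\sum_jF_j(z+X_r)^2\Big)^{q/2}dr\,dz=2C\|F\|_q^q .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pro}}

Let $v_j=\Delta_jv$, where $\Delta_j$ are the dyadic Littlewood--Paley operators of the Appendix, acting in $x$. If $\Omega_j$ misses $\supp\hat v$, then $v_j=0$. Let $j$ run over any finite set of the remaining indices. We claim that
\begin{equation}\label{two}
\|(\Psi_1(D)v_j)\|_p\le C\|(b_jv_j)\|_p,\qquad \|(b_jv_j)\|_p\le C\|(\Psi_2(D)v_j)\|_p,
\end{equation}
with $C=C(d,p,K)$. The proposition follows from this by monotone convergence and (\ref{LP}), used for each $t$ if $n=d+1$.

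Both inequalities in (\ref{two}) have the form $\|(m_j(D)v_j)\|_p\le C\|(k_j(D)v_j)\|_p$, where
\[
(m_j,k_j)=(\Psi_1,b_j)\quad\text{or}\quad(m_j,k_j)=(b_j,\Psi_2),
\]
and $|m_j|\le K|k_j|$ on $\Omega_j$. Take a smooth $\omega:\R^d\to[0,1]$ that equals $1$ for $1/2\le|\xi|\le2$ and vanishes outside $\{1/4\le|\xi|\le4\}$. For $\varepsilon>0$ define
\[
\omega_j(\zeta)=\omega(2^{-j}\xi),\qquad r_j=\frac{\varepsilon m_j}{\varepsilon m_j+k_j},\qquad UF=\big((r_j\omega_j)(D)F_j\big).
\]

\emph{$U$ is bounded on $L_q(l_2)$ uniformly in $\varepsilon$.} In the two cases,
\[
r_j=1-\frac{b_j/\varepsilon}{b_j/\varepsilon+\Psi_1}\qquad\text{and}\qquad r_j=\frac{\varepsilon b_j}{\varepsilon b_j+\Psi_2},
\]
so Lemma \ref{res} applies to $(r_j(D))$. Further, $|\omega_j(D)F_j|\le C(d)MF_j$, where $M$ is the maximal function in $x$. By (\ref{FS}), $\|UF\|_q\le C(d,q)\|F\|_q$ for all $q\in(1,\infty)$.

\emph{$U$ is small on $L_2(l_2)$.} One of $\varepsilon m_j,k_j$ is positive and the other has nonnegative real part, so $|\varepsilon m_j+k_j|\ge|k_j|$. Hence $|r_j\omega_j|\le\varepsilon K$, and $\|UF\|_2\le\varepsilon K\|F\|_2$ by Plancherel's theorem.

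\emph{Absorption.} Choose $\vartheta\in(0,1)$ and $q\in(1,\infty)$ with $1/p=\vartheta/2+(1-\vartheta)/q$. By (\ref{RT}), the norm of $U$ on $L_p(l_2)$ is at most $(\varepsilon K)^\vartheta C(d,q)^{1-\vartheta}$. Fix $\varepsilon=\varepsilon(d,p,K)$ so that this equals $1/2$, and let
\[
F=(\varepsilon m_j(D)v_j),\qquad G=(k_j(D)v_j).
\]
These are finite sequences in $\Ct(\R^n)$. Since $\omega_j\hat v_j=\hat v_j$, we have $F=U(F+G)$. Therefore $\|F\|_p\le\frac12\|F\|_p+\frac12\|G\|_p$, that is, $\|F\|_p\le\|G\|_p$. This is (\ref{two}) with $C=1/\varepsilon$. \qed

\section{Proof of Theorem \ref{main}}

The operator $J^s$ commutes with $L^\nu$ and $L^\mu$ on $\Ct(\R^d)$. By Remark \ref{iso}, it carries every assertion of the theorem into the same assertion with $s=0$. From now on $s=0$, and constants do not depend on $\lambda$ or $T$.

\subsection{Auxiliary results}

\subsubsection{Symbol estimates}

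The two assumptions enter only through the next lemma (compare \cite[Lemma 7]{mp1}).

\begin{lemma}\label{symb}
For each $A\ge1$ there is $C=C(A,l,N_0,c_1)$ such that, for $\eta\in\{\nu,\mu\}$ and $r>0$,
\[
|\psi^\eta(\xi)|\le\frac{C}{\kappa(1/r)}\ \text{ if }|\xi|\le Ar,\qquad
-\re\psi^\eta(\xi)\ge\frac{1}{C\kappa(1/r)}\ \text{ if }|\xi|\ge r/A .
\]
\end{lemma}

\begin{proof}
Let $\xi\ne0$, $w=\xi/|\xi|$ and $R=1/(2|\xi|)$. A change of variables, together with the cancellation condition if $\sigma=1$, gives
\[
\kappa(R)\psi^\eta(\xi)=\int\left[e^{i\pi w\cdot y}-1-i\pi\chi_\sigma(y)\,w\cdot y\right]\tilde\eta_R(dy).
\]
For $|y|\le1$ the integrand is bounded in modulus by $\pi|y|$ if $\sigma<1$, and by $\pi^2|y|^2/2$ if $\sigma\ge1$. For $|y|>1$ it is bounded by $2$ if $\sigma\le1$, and by $2\pi|y|$ if $\sigma>1$. Also $1-\cos\pi x\ge2x^2$ for $|x|\le1$. Hence \textbf{D}$_0(\kappa,l)$ and \textbf{B}$(\kappa,l)$ yield
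\[
2c_1\le-\kappa(R)\re\psi^\eta(\xi)\le\kappa(R)|\psi^\eta(\xi)|\le2\pi N_0 .
\]
By (\ref{scal}), $\kappa(1/r)\le l(2A)\kappa(R)$ if $|\xi|\le Ar$, and $\kappa(R)\le l(A/2)\kappa(1/r)$ if $|\xi|\ge r/A$.
\end{proof}

In particular, there is $K=K(l,N_0,c_1)$ such that for $b_j=1/\kappa(2^{-j})$ and $\eta\in\{\nu,\mu\}$,
\begin{equation}\label{dy}
|\psi^\eta|\le Kb_j\quad\text{and}\quad b_j\le-K\re\psi^\eta\qquad\text{on }\Omega_j,\ j\in\mathbf{Z}.
\end{equation}

\subsubsection{Operator continuity}

\begin{corollary}\label{cont}
The operators $L^\nu,L^\mu$ extend continuously to $H_p^1$, and
\[
|L^\nu v|_p+|L^\mu v|_p\le C|Jv|_p,\qquad |Jv|_p\le|v|_p+C|L^\mu v|_p,\qquad v\in H_p^1 .
\]
\end{corollary}

\begin{proof}
By (\ref{dy}), Proposition \ref{pro} applies to the pairs $(-\psi^\nu,h)$, $(-\psi^\mu,h)$ and $(h-1,-\psi^\mu)$. This proves the inequalities on the dense subspace $\Ct(\R^d)$.
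\end{proof}

\subsection{Representation and uniqueness}

Let
\[
I_\lambda g(t,x)=e^{-\lambda t}\E g(x+Z_t^\nu),\qquad
R_\lambda f(t,x)=\int_0^te^{-\lambda(t-r)}\E f(r,x+Z_{t-r}^\nu)\,dr .
\]

\begin{lemma}\label{uniq}
Let $f\in L_p(E)$ and $g\in L_p(\R^d)$. If $u\in H_p^1(E)$ solves (\ref{cp}), then $u=I_\lambda g+R_\lambda f$ and (\ref{e2}) holds.
\end{lemma}

\begin{proof}
Fix $t\le T$ and $v\in C_0^\infty(\R^d)$, and put $v_r(x)=e^{-\lambda(t-r)}\E v(x-Z_{t-r}^\nu)$ for $0\le r\le t$. Then $v_r\in\Ct(\R^d)$, the map $r\mapsto v_r$ is continuously differentiable in $L_{p/(p-1)}$, and $\partial_rv_r=(\lambda-L^*)v_r$, where $L^*$ is the generator of $-Z^\nu$. The identity $\int v_rL^\nu w\,dx=\int wL^*v_r\,dx$ extends from smooth $w$ to $w\in H_p^1$ by Corollary \ref{cont}. So by (\ref{sol}), $r\mapsto\int u(r)v_r\,dx$ is absolutely continuous with derivative $\int f(r)v_r\,dx$. Integration over $[0,t]$ proves the formula. Consequently
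\[
|u(t)|_p\le e^{-\lambda t}|g|_p+\int_0^te^{-\lambda(t-r)}|f(r)|_p\,dr .
\]
Since $\int_0^Te^{-p\lambda t}dt\le\int_0^Te^{-\lambda t}dt\le\rho_\lambda$, Young's inequality gives (\ref{e2}).
\end{proof}

\subsection{Estimate of $R_\lambda f$}

\begin{lemma}\label{rf}
For $f\in L_p(E)$, the function $R_\lambda f$ belongs to $H_p^1(E)$ and solves (\ref{cp}) with $g=0$. Moreover, $|L^\mu R_\lambda f|_{L_p(E)}\le C|f|_{L_p(E)}$.
\end{lemma}

\begin{proof}
Since $R_0f=e^{t/T}R_{1/T}(e^{-t/T}f)$, we may assume $\lambda>0$, at the cost of a factor $e$ in the constant. The functions
\[
\Psi_1(\tau,\xi)=-\psi^\mu(\xi),\qquad \Psi_2(\tau,\xi)=\lambda+i2\pi\tau-\psi^\nu(\xi)
\]
are exponents on $\R^{d+1}$, with processes $(0,Z_r^\mu)$ and $(-r,Z_r^\nu)$. They satisfy (\ref{hyp}) for all $j$, by (\ref{dy}) and because $|\Psi_2|\ge-\re\psi^\nu$.

Let first $f\in C_0^\infty((0,T)\times\R^d)$, extended by zero. By (\ref{resolvent}),
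\[
u(t,x)=\int_0^\infty e^{-\lambda r}\E f(t-r,x+Z_r^\nu)\,dr
\]
belongs to $\Ct(\R^{d+1})$ and satisfies $(\partial_t-L^\nu+\lambda)u=\Psi_2(D)u=f$. It vanishes for $t\le0$ and equals $R_\lambda f$ on $E$. Proposition \ref{pro} gives $|L^\mu u|_p\le C|f|_p$.

By (\ref{e2}) and Corollary \ref{cont}, $R_\lambda$ is thus bounded from a dense subspace of $L_p(E)$ into $H_p^1(E)$. For general $f$ we pass to the limit in (\ref{sol}) and in the estimate.
\end{proof}

\subsection{Extension of the initial value}

Let $\theta=1-1/p$.

\begin{lemma}\label{ext}
The space $B_{pp}^\theta$ is continuously embedded in $L_p$. For each $g\in B_{pp}^\theta$ there are $w\in H_p^1(E)$ and $w'\in L_p(E)$ such that $w(t)=g+\int_0^tw'(r)\,dr$ and
\[
|w|_{H_p^1(E)}+|w'|_{L_p(E)}\le C|g|_{B_{pp}^\theta}.
\]
\end{lemma}

\begin{proof}
Put $g_j=\varphi_j*g$ and $a_j=1/\kappa(N^{-j})$, $j\ge0$. By (\ref{scal}), these numbers grow geometrically:
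\begin{equation}\label{geo}
a_{j+1}/a_j\ge1/l(1/N)>1 .
\end{equation}
Let first $g\in\mathcal{S}(\R^d)$. On any $\Omega_k$ that meets $\supp\hat g_j$ we have $|\xi|\le16N^{j+1}$, and also $|\xi|\ge N^{j-1}/16$ if $j\ge1$. There $C^{-1}a_j\le h\le Ca_j$. This follows from Lemma \ref{symb} with $r=N^j$ and $A=16N$, using $1\le\kappa(1)a_j$ for the upper bound and $h\ge1$ for the lower bound when $j=0$. Proposition \ref{pro}, applied to $g_j$ with the pairs $(h,a_j)$ and $(a_j^\theta,h^\theta)$, gives
\begin{equation}\label{bern}
|Jg_j|_p\le Ca_j|g_j|_p,\qquad a_j^\theta|g_j|_p\le C|J^\theta g_j|_p .
\end{equation}
The maps $g\mapsto J^rg_j=(J^r\varphi_j)*g$ are bounded on $L_p$, since $J^r\varphi_j\in L_1$. So for every $g\in L_p$ we have $g_j\in H_p^1$, and (\ref{bern}) holds. By (\ref{geo}) and (\ref{bern}),
\[
|g|_p\le\sum_j|g_j|_p\le C\Big(\sum_j|J^\theta g_j|_p^p\Big)^{1/p}.
\]
Together with the continuity of those maps, this identifies $B_{pp}^\theta$ with a subspace of $L_p$ on which the norm is given by its defining formula.

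For $g\in B_{pp}^\theta$ define
\[
w(t)=\sum_{j\ge0}e^{-a_jt}g_j,\qquad w'(t)=-\sum_{j\ge0}a_je^{-a_jt}g_j .
\]
By (\ref{bern}), $|w(t)|_{H_p^1}+|w'(t)|_p\le CS(t)$, where $S(t)=\sum_ja_je^{-a_jt}|g_j|_p$. Let $\beta=1/(2p-2)$. Since $x^\beta e^{-x}\le C(x^\beta\wedge x^{-1})$, (\ref{geo}) implies $\sum_j(a_jt)^\beta e^{-a_jt}\le C$. By H\"older's inequality,
\begin{align*}
S(t)^p&\le\Big(\sum_ja_j^\beta e^{-a_jt}\Big)^{p-1}\sum_ja_j^{p-1/2}e^{-a_jt}|g_j|_p^p\\
&\le Ct^{-1/2}\sum_ja_j^{p-1/2}e^{-a_jt}|g_j|_p^p .
\end{align*}
Integrating, and using $p-1=\theta p$ and (\ref{bern}), we obtain
\[
\int_0^\infty S(t)^p\,dt\le C\sum_ja_j^{p-1}|g_j|_p^p\le C|g|_{B_{pp}^\theta}^p .
\]
This proves the estimate. It also allows $w'$ to be integrated term by term, which gives $w(t)=g+\int_0^tw'(r)\,dr$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

The continuity of the operators is Corollary \ref{cont}, and the embedding is in Lemma \ref{ext}. Uniqueness and (\ref{e2}) follow from Lemma \ref{uniq}. Given $f\in L_p(E)$ and $g\in B_{pp}^\theta$, take $w$ from Lemma \ref{ext} and set
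\[
f_0=e^{-\lambda t}(w'-L^\nu w),\qquad u=e^{-\lambda t}w+R_\lambda(f-f_0).
\]
The function $e^{-\lambda t}w$ solves (\ref{cp}) with data $f_0,g$. By Corollary \ref{cont} and Lemma \ref{ext},
\[
|f_0|_{L_p(E)}+|L^\mu w|_{L_p(E)}\le C|g|_{B_{pp}^\theta}.
\]
Hence, by Lemma \ref{rf}, $u\in H_p^1(E)$ solves (\ref{cp}) with data $f,g$ and satisfies (\ref{e1}). \qed

\section{Appendix}

These are the classical results used in Section 3. Throughout, $1<p,q<\infty$.

\emph{Fefferman--Stein inequality} \cite[Theorem 1]{fs}. Let $Mv(x)$ be the supremum of the averages of $|v|$ over the balls of $\R^m$ that contain $x$. Then
\begin{equation}\label{FS}
\|(MF_j)\|_q\le C(m,q)\|F\|_q .
\end{equation}

\emph{Littlewood--Paley inequality} \cite[Theorem 6.1.2]{gr}. Fix $\Phi\in C_0^\infty(\R^d)$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{j\in\mathbf{Z}}\Phi(2^{-j}\xi)=1$ for $\xi\ne0$, and let $\Delta_j=\Phi(2^{-j}D)$. Then, with $C=C(d,p)$,
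\begin{equation}\label{LP}
C^{-1}|v|_p\le\|(\Delta_jv)_{j\in\mathbf{Z}}\|_p\le C|v|_p,\qquad v\in L_p(\R^d).
\end{equation}

\emph{Riesz--Thorin inequality} \cite[Theorems 4.1.2 and 5.1.2]{bl}. Suppose that a linear operator $U$ has norm at most $M_2$ on $L_2(l_2)$ and at most $M_q$ on $L_q(l_2)$. If $1/p=\vartheta/2+(1-\vartheta)/q$ with $0<\vartheta<1$, then
\begin{equation}\label{RT}
\|UF\|_p\le M_2^\vartheta M_q^{1-\vartheta}\|F\|_p .
\end{equation}

\end{document}
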